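\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\Qpb{\overline{\mathbb{Q}}_p}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cD{\mathcal{D}}
\def\bN{\mathbf{N}}
\def\ur{\mathrm{ur}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
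\DeclareMathOperator{\Tor}{Tor}

\title[Endoscopic $p$-adic forms for classical groups]{On endoscopic $p$-adic automorphic forms for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a symplectic, odd special orthogonal or unitary group of any signature over a totally real field, split above $p$. We prove that a generic cohomological $L$-packet of $G$ with a regular refinement at $p$ has a refinement at which all its members, automorphic or not, contribute to the sheaf of $p$-adic automorphic forms on the eigenvariety. For $\Sp_{2g}$ we give a lower bound at every regular refinement. Nothing is assumed about the size of $p$, the tame level or the residual Galois representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a symplectic, odd special orthogonal or unitary group over a totally real field $F$, and let $p$ be a prime above which $G$ is split. Let $\Pi$ be the global $L$-packet of a cohomological generic parameter
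\[\phi=\phi_1\boxplus\dots\boxplus\phi_r .\]
The packet is endoscopic if $r>1$. In that case the multiplicity $m(\pi)$ of a member $\pi\in\Pi$ in the automorphic spectrum can be zero.

A \emph{refinement} of $\phi$ is a character $\chi$ of the diagonal torus which occurs in the Jacquet module $J(\pi_p)$ of a member of $\Pi_p$. It is \emph{regular} if its stabilizer in the Weyl group is trivial. Together $\phi$ and $\chi$ define a system of Hecke eigenvalues $x$. Fix a tame level $K^p$, and let $\cM$ be the sheaf of middle degree overconvergent cohomology on the eigenvariety of that level. Its fibre at $x$, taken to be zero if $x$ is not on the eigenvariety, maps to the classical eigenspace:
\[\cM_x\longrightarrow \cM_x^{cl}=\bigoplus_{\pi\in\Pi}m(\pi)\,M_\pi,\qquad M_\pi:=(\pi_f^p)^{K^p}\otimes J(\pi_p)^\chi .\]
The kernel is the non-classical part of the fibre. These spaces are modules over the full Hecke algebra of level $K^p$. We write $[M]\geq[M']$ if each simple module has Jordan--H\"older multiplicity in $M$ at least as large as in $M'$. In Section \ref{sec:ref} we define an integer $s(x)\geq1$ by comparing the refinement with the Hodge filtration. We prove the following.

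\begin{thmn}[Theorem \ref{mainthm}]
Suppose that $\phi$ has a regular refinement.
\begin{enumerate}
\item It has a regular refinement with $s(x)=1$.
\item For every such refinement and every $K^p$,
\[[\cM_x]\ \geq\ \sum_{\pi\in\Pi}[M_\pi].\]
Thus the non-classical part of $\cM_x$ is at least the sum of the $M_\pi$ over all non-automorphic $\pi\in\Pi$.
\item If $G=\Sp_{2g}$, then $[\cM_x]\geq 2^{\,r-s(x)}[\cM_x^{cl}]$ for every regular refinement and every $K^p$.
\end{enumerate}
\end{thmn}

The packet need not contain any automorphic representation of $G$. For $\SL_2/\Q$ and for definite groups the same bounds hold in completed cohomology (Corollary \ref{completed}).

The starting point is a theorem of Ludwig \cite{Lud} for $\SL_2/\Q$. She assumes that $p\geq7$ and that the packet is unramified at $2$ and $p$ and supercuspidal of size two at its ramified primes. She then finds a tame level at which Emerton's sheaf has non-classical forms at the critical point. Corollary \ref{completed} contains this result, without those assumptions and at every level. Ludwig also asks whether the non-automorphic members of endoscopic $L$- and $A$-packets of symplectic, orthogonal and unitary groups are accounted for by non-classical forms on an eigenvariety. Our theorem gives a positive answer for generic $L$-packets of the groups above. For each packet it applies to a set of primes $p$ of positive density, and the regularity assumption cannot be omitted (Remark \ref{final}). We do not treat even orthogonal groups or non-generic $A$-packets.

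The closest later work is that of Johansson and Ludwig \cite{JL}, who compute the fibre of $\cM$ exactly for $\SL_2$ over totally real fields. When $F\neq\Q$ they need the residual representation to be irreducible and generic, and the CM field not to lie in $F(\zeta_{p^\infty})$. For $\SL_2$ our bound needs neither condition. It agrees with their formula when $F=\Q$ and is in general smaller. Their method uses twisting by characters on a smooth eigenvariety for $\GL_2$, whereas in higher rank endoscopy is usually not explained by twisting. Endoscopic points for $U(3)$ were studied by Bella\"iche \cite{Bel}. Non-classical eigenforms of a different, local origin were found by Hellmann, Hernandez and Schraen \cite{HHS}.

\textbf{Strategy}: As in \cite{Lud}, we approach $x$ by classical points whose packets are less endoscopic, and use semi-continuity. To bound the number of summands at these points we compare Hodge--Tate weights with Frobenius eigenvalues. This idea is due to Bella\"iche and Chenevier \cite{BC}; see also \cite{Tai}. For $\Sp_{2g}$ the comparison cannot detect a summand of dimension one, and we supplement it by a parity invariant of pairs of Lagrangians. At the tame places, purity shows that whole local packets converge. This replaces the newform theory used in \cite{Lud}.

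\textbf{Key point}: One must first show that $x$ is a limit of classical points of large weight at all. The refinements in question are critical, so the deformation results for non-critical points in \cite{Urb,Han,BSW} do not apply, and we have no vanishing theorem for overconvergent cohomology at our disposal. We use Urban's Euler characteristics $m(w\cdot x)$ at the companions of $x$ under the Weyl group. Their alternating sum is the classical multiplicity. We prove that
\[m(x)\geq m(w\cdot x)\geq0\quad\text{for all } w,\]
which forces $m(x)>0$. The inequality is obtained one simple reflection $s_\alpha$ at a time. We move the weight far from all walls except that of $\alpha$. The difference of two Euler characteristics then becomes the dimension of a space of classical cusp forms.

We use the endoscopic classification \cite{Art,Mok,KMSW,CZ,Ish} throughout, and so inherit its dependence on the twisted weighted fundamental lemma (see \cite{AGIKMS}). For $\SL_2$ the results of \cite{LL,Ram} suffice.

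\textbf{Outline of the paper.} Section \ref{sec:back} fixes notation and collects facts on packets, Galois representations and cohomology. In Section \ref{sec:ref} we define $s(x)$ and find refinements with $s(x)=1$. Section \ref{sec:lim} studies $p$-adically convergent sequences of parameters, and Section \ref{sec:ev} constructs them. The main theorem is deduced in Section \ref{sec:main}.

\section{Background}\label{sec:back}

We identify $\Qpb$ with $\C$ by a fixed isomorphism. Limits are always $p$-adic, and $E$ denotes a finite extension of $\Q_p$ which we enlarge when necessary. The group $G/F$ is one of the following.
\begin{itemize}
\item[(A)] The unitary group of a hermitian space of dimension $g$ over a CM quadratic extension $F'/F$. Put $N=g$.
\item[(B)] The special orthogonal group of a quadratic space of dimension $2g+1$. Put $N=2g$ and $F'=F$.
\item[(C)] The group $\Sp_{2g}$. Put $N=2g+1$ and $F'=F$.
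\end{itemize}
Let $G^*$ be the quasi-split inner form and let $c$ generate $\mathrm{Gal}(F'/F)$. We assume that $G$ is split at all $v\mid p$. In case (A) we choose a place of $F'$ above each such $v$, again called $v$. This identifies $G(F_v)$ with $\GL_g(F_v)$ and extends each $\tau:F\to\Qpb$ to $F'$. We write $\tau\mid v$ if $\tau$ induces $v$.

Let $T=\prod_{v\mid p}(F_v^\times)^g$ be the diagonal torus in the standard Borel subgroup $B$ of $G(F\otimes\Q_p)$. Let $T_0$ be its maximal compact subgroup and $J$ the normalized Jacquet functor for $B$. Roots, the half sum $\rho$ and the Weyl group $W$ are those of $\mathrm{Res}_{F/\Q}G$ over $\Qpb$, and $w\cdot\mu=w(\mu+\rho)-\rho$. An algebraic weight $\mu$ is also regarded as a character of $T$. If it is dominant, $\cV_\mu$ is the representation of highest weight $\mu$.

Fix a dominant weight $\lambda$, and write $\lambda+\rho=(h_{\tau,1},\dots,h_{\tau,g})_\tau$. Write a smooth character of $T$ as $\chi=(\chi_{v,1},\dots,\chi_{v,g})_v$. In cases (B) and (C) we extend these lists to length $N$ by
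\[h_{\tau,N+1-j}=-h_{\tau,j},\qquad \chi_{v,N+1-j}=\chi_{v,j}^{-1},\]
with $h_{\tau,g+1}=0$ and $\chi_{v,g+1}=1$ in case (C). Then $h_{\tau,1}>\dots>h_{\tau,N}$.

For a level $K$ put $Y(K)=G(F)\backslash G(\A_F)/KK_\infty$, where $K_\infty$ is maximal compact in $G(F\otimes\R)$. Let $2d$ be its dimension. Fix a tame level $K^p=\prod_{u\nmid p}K_u$ and a finite set $S$ of places, containing those above $p$, outside which $K_u$ is hyperspecial. Let $\cH$ be the Hecke algebra of $K^p$ over $\Q_p$, and let $\cH^\ur$ be its spherical part outside $S$. Put
\[H^i(K^p,\mu)=\varinjlim_{K_p}H^i(Y(K^pK_p),\cV_\mu^\vee).\]

A \emph{parameter of weight $\lambda$} is a generic discrete Arthur parameter $\phi=\phi_1\boxplus\dots\boxplus\phi_r$ of $G^*$ with infinitesimal character $\lambda+\rho$. So the $\phi_i$ are distinct (conjugate) self-dual cuspidal representations of general linear groups over $F'$, of total rank $N$. Their local components are tempered \cite{Clo,Car1}. We write $\Pi=\Pi(\phi)$ for the packet of $G$. The symbols $\Pi_u$, $\Pi_p$, $\Pi_f^p$ denote both the corresponding sets of representations and their direct sums. We need the following facts from \cite{Art,Mok} and, for inner forms, \cite{KMSW,CZ,Ish}.

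\begin{itemize}
\item[(P1)] The packet $\Pi_\infty$ consists of the discrete series of infinitesimal character $\lambda+\rho$. Its size does not depend on $\lambda$. For each member, $H^*(\mathfrak g,K_\infty;\pi_\infty\otimes\cV_\lambda^\vee)$ is a line in degree $d$.
\item[(P2)] The part of the discrete spectrum nearly equivalent to $\phi$ is $\bigoplus_{\pi\in\Pi}m(\pi)\pi$. Each $\pi$ defines a character $\prod_u\langle\cdot,\pi_u\rangle$ of a group $\mathcal S_\phi\cong(\Z/2)^{r-1}$. One has $m(\pi)=1$ if this character is trivial and $m(\pi)=0$ otherwise. This part of the spectrum is cuspidal by \cite{Wal}.
\item[(P3)] Let $u$ be finite. Suppose a tempered local parameter has the form $\phi^0\oplus\bigoplus_k(\sigma_k\oplus\sigma_k^{c\vee})$, with $\phi^0$ a parameter of a smaller group of the same type. Then the sum of its packet is $\Ind_P^{G(F_u)}(\bigotimes_k\sigma_k\otimes\Pi(\phi^0))$, or zero if $G(F_u)$ has no such parabolic $P$. For split $u$ in case (A), omit $\phi^0$ and the duals. If $\phi_u$ is unramified and $K_u$ is hyperspecial, then $\Pi_u^{K_u}$ is a line with Satake parameter $\phi_u$.
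\item[(P4)] Let $G$ be split at $u$. If a member of a local $L$- or $A$-packet is a subquotient of the principal series of $\chi$, then the associated representation of the Weil group is $\chi_1\oplus\dots\oplus\chi_N$ (see \cite{Moe}).
\end{itemize}

From now on $\phi$ is a parameter of weight $\lambda$, unramified outside $S$, and $\theta:\cH^\ur\to\Qpb$ is its system of eigenvalues.

\begin{lem}\label{count}
In case (C), for each $\pi_f\in\Pi_f$ there are exactly $2^{1-r}|\Pi_\infty|$ members $\pi_\infty\in\Pi_\infty$ with $m(\pi_f\otimes\pi_\infty)=1$.
\end{lem}

\begin{proof}
At a real place the centralizer of the local parameter in $\SO_{2g+1}(\C)$ is $(\Z/2)^g$, and it contains $\mathcal S_\phi$. The packet of $\Sp_{2g}(\R)$ has $2^g$ members, so it realizes each character of this centralizer once. Hence $\Pi_\infty$ realizes all characters of $\mathcal S_\phi$ equally often. Now apply (P2).
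\end{proof}

We let uniformizers correspond to geometric Frobenius elements. Hodge--Tate weights are the jumps of the Hodge filtration, so the cyclotomic character has weight $-1$. Put $e=0$ if $N$ is odd and $e=\frac12$ if $N$ is even. By \cite[Theorem 2.1.1]{BLGGT} and \cite{Car1,Car2} there is a semisimple representation $V=\bigoplus_iV_{\phi_i}$ of $G_{F'}$ over $\Qpb$ with the following properties.
\begin{itemize}
\item At every finite place the Frobenius semisimple Weil--Deligne representation of $V_{\phi_i}$ is that of $\phi_i\otimes|\cdot|^e$. In particular it is pure.
\item $V$ is de Rham, with $\tau$-weights $-h_{\tau,j}-e$ for $1\leq j\leq N$. In particular $V$ is multiplicity free.
\item Each $U=V_{\phi_i}$ is \emph{polarized}, by which we mean that $U^c\cong U^\vee(2e)$. In case (C) it is orthogonal \cite{BCsign}.
\end{itemize}

The next lemma controls classical cohomology near $\theta$. It is important that the limit weight $\mu$ need not be dominant.

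\begin{lem}\label{cusp}
Let $\mu\in W\cdot\lambda$, and let $\nu$ be a weight such that $\mu_n=\mu+n!\,\nu$ is dominant for large $n$. Let $\theta_n\to\theta$ pointwise, with $n$ running through an infinite set. For large $n$ the generalized $\theta_n$-eigenspace of $H^*(K^p,\mu_n)$ has the following properties.
\begin{enumerate}
\item It lies in cuspidal cohomology.
\item If $\theta_n$ comes from a parameter $\phi_n$ of weight $\mu_n$, it is concentrated in degree $d$ and equals $\bigoplus_{\pi\in\Pi(\phi_n)}m(\pi)\pi_f^{K^p}$.
\item If it is non-zero and $G=G^*$, then $\theta_n$ does come from such a parameter.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $u\notin S$ at which $G$ is split, with residue field of size $q$. Suitably ordered, the $N$ Satake eigenvalues of $\theta_n$ at $u$ converge to those of $\theta$. The latter have complex absolute value $1$.

Suppose that (1) fails infinitely often. We use the decomposition of cohomology by cuspidal support \cite{Fra,FS}. It shows that $\theta_n$ is induced from a cuspidal representation of a proper Levi subgroup whose infinitesimal character is conjugate to $\mu_n+\rho$. Let $\sigma_n$ be its component on a factor $\GL_a/F'$. Up to a half-integral twist $\sigma_n$ is algebraic. So by the purity lemma \cite[Lemme 4.9]{Clo}, its archimedean parameters restrict on $\C^\times$ to sums of characters $z^{k}\bar z^{k'}$ with $k+k'$ equal to a constant $b_n$.

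In case (A), $b_n$ is the difference of two different coordinates of $\mu_n+\rho$ at one embedding. In the other cases it is a signed sum of two different coordinates, or $\pm2$ times one coordinate. After passing to a subsequence, $a$ is constant and $b_n=\langle\mu_n+\rho,\beta\rangle$ for a fixed non-zero multiple $\beta$ of a coroot. Since $\mu+\rho$ is regular, $b=\langle\mu+\rho,\beta\rangle$ is not zero.

On $\A_F^\times$ the central character of $\sigma_n$ is a character of finite order times $|\cdot|^{a[F':F]b_n/2}$. Its value on a uniformizer at $u$ is therefore $\zeta_nq^{-a[F':F]b_n/2}$, with $\zeta_n$ a root of unity. Along a subsequence this value is a fixed Laurent monomial in the Satake eigenvalues of $\theta_n$. So it converges to a number of complex absolute value $1$. Since $q^{n!}\to1$, the $\zeta_n$ converge along a further subsequence. The roots of unity form a closed discrete subset of $\Qpb$, so the limit has complex absolute value $q^{-a[F':F]b/2}\neq1$. This contradiction proves (1).

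Part (2) follows from (1), (P1) and (P2). For (3), take a cuspidal representation which contributes. If its Arthur parameter is not generic, then by (P4) two Satake eigenvalues of $\theta_n$ at $u$ have ratio $q$. This is false for $\theta$, hence for $\theta_n$ when $n$ is large.
\end{proof}

\section{Refinements}\label{sec:ref}

A \emph{refinement} of $\phi$ is a character $\chi$ of $T$ occurring in $J(\Pi_p)$. It is \emph{regular} if $\chi_{v,1},\dots,\chi_{v,N}$ are distinct for each $v\mid p$. We write $J(\pi_p)^\chi$ for the generalized eigenspace and put $x=(\lambda\chi,\theta)$.

\begin{lem}\label{jac}
Let $\chi$ be a regular refinement. Then $J(\Pi_p)^\chi$ is a line. If $G=G^*$, there is $\pi\in\Pi$ with $m(\pi)=1$ and $J(\pi_p)^\chi\neq0$.
\end{lem}

\begin{proof}
An irreducible representation whose Jacquet module contains $\chi$ embeds in $\Ind_B\chi$. By regularity $\chi$ occurs once in $J(\Ind_B\chi)$. This proves the first claim, and singles out a member $\pi_p$. It is a tempered constituent of a regular principal series, so it is generic \cite{Rod}. The generic member of a tempered packet is unique and has trivial character \cite{Ato}. At all other places take the member with trivial character, and use (P2).
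\end{proof}

Let $\chi$ be regular, let $U\subset V$ be a subrepresentation, and let $\tau\mid v$. Define subsets of $\{1,\dots,N\}$ by
\begin{align*}
A_\tau(U)&=\{j: -h_{\tau,j}-e\text{ is a $\tau$-weight of }U\},\\
B_v(U)&=\{j:\chi_{v,j}|\cdot|^e\text{ occurs in }\mathrm{WD}(U|_{G_{F_v}})\}.
\end{align*}
Both have $\dim U$ elements, by (P4). Let $D_\tau(U)$ be the $\tau$-component of $D_{\mathrm{dR}}(U)$. The Weil group action splits it into lines indexed by $B_v(U)$.

In case (C), suppose that $U$ is polarized of dimension $2m$. Then $D_\tau(U)$ is a quadratic space, and neither of the two sets contains $g+1$. The space has two distinguished Lagrangians. One is $\Fil^0$. The other is the sum $L_\tau(U)$ of the lines of index $j\leq g$.

\begin{defn}\label{aligned}
A polarized subrepresentation $U\subset V$ is \emph{aligned} with $\chi$ if for all $v\mid p$ and all $\tau\mid v$:
\begin{enumerate}
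\item[(a)] $A_\tau(U)=B_v(U)$;
\item[(b)] in case (C), if $\dim U$ is even then so is $\dim(L_\tau(U)\cap\Fil^0D_\tau(U))$.
\end{enumerate}
Let $s(x)$ be the largest number of summands in a decomposition of $V$ as a direct sum of non-zero aligned subrepresentations.
\end{defn}

The representation $V$ itself is aligned, so $s(x)\geq1$. We recall how the parity in (b) is computed. On the $m$-th exterior power of a split quadratic space of dimension $2m$ there is a Hodge operator $\star$, which we scale so that $\star^2=1$. It commutes with the special orthogonal group. For a Lagrangian $L$ it acts on $\bigwedge^mL$ by a sign $\epsilon(L)$, and
\begin{equation}\label{parity}
\epsilon(L)\epsilon(L')=(-1)^{m-\dim(L\cap L')}.
\end{equation}

\begin{prop}\label{goodref}
If $\phi$ has a regular refinement, it has one with $s(x)=1$.
\end{prop}

\begin{proof}
Fix $\tau\mid v$. We only change the characters $\chi_j=\chi_{v,j}$. Since $V$ is multiplicity free, it is the direct sum of its minimal non-zero polarized subrepresentations $U_1,\dots,U_t$. Every polarized subrepresentation is a sum of some of these.

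Characters belonging to different $U_i$ do not have ratio $|\cdot|$. Indeed, suppose that $\chi_j=\chi_{j'}|\cdot|$. Then $\chi_j$ has positive real exponent or $\chi_{j'}$ has negative real exponent. Each $\mathrm{WD}(U_i|_{G_{F_v}})$ is pure, being a summand of a pure representation. In the first case the $U_i$ containing $\chi_j$ therefore contains $\chi_j|\cdot|^{-1}$. In the second case the $U_i$ containing $\chi_{j'}$ contains $\chi_{j'}|\cdot|$. By regularity the two characters belong to the same $U_i$.

Let $j<g$, and suppose that $\chi_j$ and $\chi_{j+1}$ belong to different $U_i$. The principal series of $\GL_2(F_v)$ which they define is irreducible. So exchanging them does not change $\Ind_B\chi$, and gives another regular refinement. For $1\leq j\leq g$ define $a(j)$ and $b(j)$ by $j\in A_\tau(U_{a(j)})$ and $j\in B_v(U_{b(j)})$. The sequences $a$ and $b$ are rearrangements of each other. In cases (B) and (C) this uses that $A_\tau(U_i)$ and $B_v(U_i)$ are stable under $j\mapsto N+1-j$. By successive exchanges we can thus arrange that
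\[b(j)=a(j+1)\quad\text{for all }j\in\Z/g\Z.\]

If $U$ is now aligned, then $A_\tau(U)\cap\{1,\dots,g\}$ is stable under the cyclic shift. So it is empty or everything. In cases (A) and (B) this gives $s(x)=1$.

In case (C) the only decomposition left is $V=U'\oplus U$ with $A_\tau(U')=B_v(U')=\{g+1\}$. Suppose that it exists and that $U$ is aligned. By the second paragraph $\chi_g\neq|\cdot|^{\pm1}$, and by regularity $\chi_g^2\neq1$. So the principal series of $\SL_2(F_v)$ defined by $\chi_g$ is irreducible, and we may replace $\chi_g$ by $\chi_g^{-1}$. This preserves the sequence $b$. The new Lagrangian $L_\tau(U)$ meets the old one in codimension one. By \eqref{parity}, condition (b) now fails for $U$.
\end{proof}

\section{Limits of $L$-packets}\label{sec:lim}

In this section $\chi$ is a regular refinement of $\phi$.

\begin{defn}\label{approx}
An \emph{approximation} of $(\phi,\chi)$ is a sequence of parameters $\phi_n$ with refinements $\chi_n$, indexed by an infinite set of positive integers, such that:
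\begin{enumerate}
\item $\phi_n$ has weight $\lambda_n=\lambda+n!\,\nu$, where $\langle\nu,\alpha^\vee\rangle>0$ for all simple roots $\alpha$;
\item all $\phi_n$ are unramified outside one finite set $S'\supset S$, and their systems of eigenvalues $\theta_n$ outside $S'$ converge pointwise to $\theta$;
\item $\lambda_n\chi_n\to\lambda\chi$ pointwise on $T$;
\item all $\theta_n$ and $\lambda_n\chi_n$ take values in one finite extension $E/\Q_p$.
\end{enumerate}
\end{defn}

Fix an approximation. We pass to subsequences freely. In particular we assume that $\phi_n=\phi_{n,1}\boxplus\dots\boxplus\phi_{n,r'}$, where $r'$ and the ranks $N_i$ of the summands are constant.

\begin{lem}\label{galoislimit}
Along a subsequence, $V_{\phi_{n,i}}$ is given by homomorphisms $\varrho_{n,i}:G_{F'}\to\GL_{N_i}(E)$ which converge uniformly to a semisimple polarized representation $U_i$, and $V\cong\bigoplus_iU_i$. In case (C) we may assume that the $\varrho_{n,i}$ preserve a non-degenerate quadratic form independent of $n$.
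\end{lem}

\begin{proof}
By Chebotarev's theorem the representation attached to $\phi_n$ has traces in $E$. The group $\mathrm{Gal}(\Qpb/E)$ permutes its irreducible constituents, so their trace fields have degree at most $N$ over $E$. Their Schur indices are at most $N$. As $E$ has finitely many extensions of bounded degree, we may assume that all $V_{\phi_{n,i}}$ are defined over $E$.

In case (C) there is an invariant non-degenerate quadratic form over $E$. We may assume that its isometry class is constant, and we let $H$ be its orthogonal group. In the other cases let $H=\GL_{N_i}$. The group $H(E)$ has finitely many conjugacy classes of maximal compact subgroups, and every compact subgroup lies in a maximal one. So we may assume that all $\varrho_{n,i}$ take values in one compact subgroup. By the Hermite--Minkowski theorem there are finitely many homomorphisms unramified outside $S'$ into each finite quotient of this subgroup. Hence a subsequence converges uniformly, say to $\varrho$.

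There is a cocharacter $\gamma$ of $H$ such that $\gamma(p)^k\varrho\,\gamma(p)^{-k}$ converges uniformly to a semisimple representation $U_i$. It splits a maximal flag of invariant subspaces, taken isotropic in case (C). Choose $n_k$ growing fast enough, and replace the sequence by $\gamma(p)^k\varrho_{n_k,i}\gamma(p)^{-k}$. This converges to $U_i$. The remaining claims follow by taking limits of traces.
\end{proof}

We first look at the tame places. The Galois theoretic part of the next proof is a form of the rigidity of pure representations in families; compare \cite{Saha}.

\begin{prop}\label{tame}
Along a subsequence, $\dim\Pi(\phi_n)_u^{K_u}=\dim\Pi_u^{K_u}$ for all finite $u\nmid p$, and
\[\tr\big(f\mid(\Pi(\phi_n)_f^p)^{K^p}\big)\longrightarrow\tr\big(f\mid(\Pi_f^p)^{K^p}\big)\qquad\text{for all }f\in\cH.\]
\end{prop}

\begin{proof}
It is enough to treat each place separately, and the places outside $S'$ are covered by (P3) and Definition \ref{approx}(2). Let $u\in S'$ with $u\nmid p$, and fix a place of $F'$ above it.

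For large $n$ the representations $\bigoplus_i\varrho_{n,i}$ preserve a common lattice and agree modulo $p^2$. By Grothendieck's monodromy theorem they are all unipotent on one open subgroup of inertia. So their Weil--Deligne representations $(R_n,\bN_n)$ converge to the Weil--Deligne representation $(R,\bN)$ of $V$, and all $R_n$ are trivial on that subgroup. We twist by $|\cdot|^{-e}$, so that all of these are pure of weight zero.

Up to unramified twist, only finitely many indecomposable summands occur in the $\phi_{n,u}$. Each has finitely many (conjugate) self-dual unramified twists. Along a subsequence we can therefore write
\[\phi_{n,u}=\phi^0\oplus\bigoplus_k\big(\sigma_k\xi_{n,k}\oplus(\sigma_k\xi_{n,k})^{c\vee}\big),\]
with the modification in (P3) at split places. Here $\phi^0$ and the $\sigma_k$ are tempered and fixed, and the $\xi_{n,k}$ are unitary unramified characters. Frobenius eigenvalues converge, so we may assume that $\xi_{n,k}\to\xi_k$. Let $(R',\bN')$ be given by the same formula with $\xi_k$ in place of $\xi_{n,k}$. Then $R'$ is the semisimplification of $R$, and $\bN'$ has the Jordan type of $\bN_n$.

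We claim that $(R',\bN')$ is pure. Let $d_a$ be the dimension of the weight $a$ part of $R$. Monodromy lowers weights by two. For $j\geq0$ and large $n$ we get
\[\rk\bN'^j\leq\sum_a\min(d_a,d_{a-2j})=\rk\bN^j\leq\rk\bN_n^j=\rk\bN'^j.\]
The first equality holds because $(R,\bN)$ is pure, and the second inequality holds because $\bN_n\to\bN$. So $\bN'^j$ has maximal rank on each weight space. In particular it maps weight $j$ isomorphically onto weight $-j$, which is the claim.

It follows that the $\xi_k$ are unitary. A Frobenius semisimple pure representation is determined by the underlying representation of the Weil group \cite[Lemma 1.4]{TY}, so $(R',\bN')$ is $\phi_u$. By (P3), both $\Pi(\phi_n)_u$ and $\Pi_u$ now belong to the family $\Ind_P(\bigotimes_k\sigma_k\xi'_k\otimes\Pi(\phi^0))$ with $\xi'_k$ unramified. In this family the $K_u$-invariants have constant dimension. The trace of a Hecke operator is a Laurent polynomial in the values of the $\xi'_k$ on a uniformizer, so it is $p$-adically continuous.
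\end{proof}

At $p$ we use $(\varphi,\Gamma)$-modules over the Robba ring $\cR$, and the following consequence of \cite[Corollary 6.3.10]{KPX}. Let $D$ be a family over an integral affinoid $X$, and let $\eta_j:F_v^\times\to\cO(X)^\times$ be continuous characters. Suppose that on a Zariski dense set $Z$ the fibres of $D$ are trianguline with ordered parameters $\eta_j$, no ratio of two of which is algebraic. Then there are a proper birational map $X'\to X$ and a $(\varphi,\Gamma)$-stable filtration of $D_{X'}[1/t]$ whose graded pieces are, locally on $X'$, the modules $\cR_{X'}(\eta_j)[1/t]$. Over $Z$ it specializes to the given triangulations with $t$ inverted.

\begin{prop}\label{atp}
Along a subsequence $\chi_n$ is regular. The $U_i$ are aligned with $\chi$. In particular $r'\leq s(x)$.
\end{prop}

\begin{proof}
Fix $v\mid p$, with uniformizer $\varpi$ and valuation $\val_v$ normalized by $\val_v(\varpi)=1$. Let $k_{n,\tau,j}=-h_{n,\tau,j}-e$ be the Hodge--Tate weights attached to $\phi_n$. They increase with $j$, and the gaps between them tend to infinity. Put
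\[\eta_{n,j}=\chi_{n,v,j}\,|\cdot|^e\prod_{\tau\mid v}\tau^{-k_{n,\tau,j}},\]
and define $\eta_j$ in the same way from $(\phi,\chi)$. By Definition \ref{approx}(3) we have $\eta_{n,j}\to\eta_j$.

\emph{Step 1: the triangulation for large $n$.} The convergence gives
\[\val_v(\chi_{n,v,j}(\varpi))=\sum_{\tau\mid v}k_{n,\tau,j}+O(1).\]
So for large $n$ these characters are distinct and no two have ratio $|\cdot|$. Thus $\chi_n$ is regular and the monodromy operator vanishes. In the filtered module attached to $\phi_n$ at $v$, the sum of the first $j$ eigenlines is therefore a subobject. Its Newton number is $\sum_\tau\sum_{j'\leq j}k_{n,\tau,j'}+O(1)$, and by weak admissibility its Hodge number is no larger. As the gaps tend to infinity, its $\tau$-weights are the $j$ smallest ones for every $\tau$. By \cite{Ber} these subobjects give a triangulation with ordered parameters $\eta_{n,1},\dots,\eta_{n,N}$.

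Fix $i$, and write $\varrho_n$ and $U$ for the restrictions of $\varrho_{n,i}$ and $U_i$ to $G_{F_v}$. Each eigenline lies in one summand. So $\varrho_n$ is trianguline with parameters $(\eta_{n,j})_{j\in I}$, for a subset $I$ which we may assume constant. Its $\tau$-weights are the $k_{n,\tau,j}$ with $j\in I$.

\emph{Step 2: condition (a).} Consider the product of the rigid framed deformation space of the common reduction of the $\varrho_n$ with $|I|$ copies of the character variety of $F_v^\times$. In it, the points $(\varrho_n,(\eta_{n,j}))$ converge to $(U,(\eta_j))$. Inside an affinoid neighbourhood of the limit, let $X$ be a minimal reduced closed subspace containing infinitely many terms of the sequence. Discard the other terms. Then $X$ is integral and contains the limit, and every subsequence is Zariski dense in $X$.

The Sen polynomial is analytic on $X$ and $h_{n,\tau,j}\to h_{\tau,j}$. Hence $A_\tau(U_i)=I$. Now apply the result of \cite{KPX} quoted above. The graded pieces are locally free, so the filtration specializes at a point of $X'$ over the limit. It gives a filtration of $D_{\mathrm{rig}}(U)[1/t]$ with graded pieces $\cR(\eta_j)[1/t]$ for $j\in I$. The Weil--Deligne representation of a de Rham module depends only on the module with $t$ inverted. Hence $B_v(U_i)=I$.

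\emph{Step 3: condition (b).} Assume that we are in case (C) and that $|I|=2m$. Then $I$ is stable under $j\mapsto N+1-j$, so $\det\varrho_n=\prod_{j\in I}\eta_{n,j}=1$. By density the family on $X$ takes values in the special orthogonal group of the fixed form, which we may assume split. Its $m$-th exterior power is the sum $\Lambda^+\oplus\Lambda^-$ of the eigenspaces of $\star$. Since $D_\tau$ is a tensor functor, $\star$ induces a Hodge operator on $\bigwedge^mD_\tau$ at each de Rham point. Fix $\tau$. We may assume that the signs
\[\epsilon_1=\epsilon(L_\tau(\varrho_n)),\qquad\epsilon_2=\epsilon(\Fil^0D_\tau(\varrho_n))\]
are constant. By Step 1 all weights on $L_\tau(\varrho_n)$ are negative. So the two Lagrangians are transverse, and $\epsilon_1\epsilon_2=(-1)^m$. By \eqref{parity} it remains to show that $U$ has the same two signs.

Let $\mathcal F$ be the step of rank $m$ in the filtration on $X'$. It induces $L_\tau$ both at $\varrho_n$ and at the limit. Consider the projection
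\[{\textstyle\bigwedge^m}\mathcal F\longrightarrow D_{\mathrm{rig}}(\Lambda^{-\epsilon_1})[1/t].\]
A map from a $(\varphi,\Gamma)$-module of rank one is zero or injective. At the points over $\varrho_n$ the projection is zero on $D_\tau$, so it is zero. Its vanishing locus is Zariski closed, being locally cut out by Laurent coefficients. So it vanishes everywhere, and $\epsilon(L_\tau(U))=\epsilon_1$.

Finally, $\bigwedge^m\Fil^0D_\tau(\varrho_n)$ carries the weight $\sum_{j\in I,\,j\leq g}h_{n,\tau,j}$. This number is therefore a $\tau$-weight of $\Lambda^{\epsilon_2}$ at $\varrho_n$. By continuity of the Sen polynomial, $\sum_{j\in I,\,j\leq g}h_{\tau,j}$ is a $\tau$-weight of $\Lambda^{\epsilon_2}$ at $U$. It is the largest weight of $\bigwedge^mU$, it has multiplicity one, and it is carried by $\bigwedge^m\Fil^0D_\tau(U)$. Hence $\epsilon(\Fil^0D_\tau(U))=\epsilon_2$.
\end{proof}

\section{Eigenvarieties and critical points}\label{sec:ev}

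We use the overconvergent cohomology of Ash and Stevens, as developed in \cite{Urb,Han}. If $K^p$ is not neat, or $K_\infty$ is not connected, all modules are obtained from those of loc.\ cit.\ by taking invariants under a finite group.

For a continuous character $\kappa$ of $T_0$ let $\cD_\kappa$ be the module of locally analytic distributions of weight $\kappa$. The finite slope part of its cohomology, at tame level $K^p$ and Iwahori level at $p$, has commuting actions of $\cH$ and $T$. The subgroup $T_0$ acts through $\kappa$. We normalize the action of $T$ so that specialization in a dominant weight $\mu$ takes values in $J(H^i(K^p,\mu))\otimes\mu$.

An \emph{eigensystem} is a pair $y=(\delta,\theta')$ of a continuous character of $T$ and a character of $\cH^\ur$, with values in a finite extension of $\Q_p$. Its \emph{weight} is $\kappa=\delta|_{T_0}$. Fix $t_0\in T$ with $\val_p\alpha(t_0)>0$ for all simple roots $\alpha$. The \emph{slope} of $y$ is $\val_p\delta(t_0)$. Let $H^i(y)$ be the generalized $y$-eigenspace in $H^i(\cD_\kappa)$. It has finite dimension. Following Urban, put
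\[m(y)=\sum_i(-1)^{i-d}\dim H^i(y).\]
Suppose that $\delta=\mu\chi'$ with $\mu$ algebraic and $\chi'$ smooth. Then we put $w\cdot y=((w\cdot\mu)\chi',\theta')$. If $\mu$ is dominant, let $H^i_{cl}(y)$ be the generalized $(\chi',\theta')$-eigenspace of $J(H^i(K^p,\mu))$, and define $m^{cl}(y)$ by the same alternating sum. We need three facts.

\begin{itemize}
\item[(E1)] The slopes of the $y$ with $H^*(y)\neq0$ are bounded below, uniformly in the weight. Indeed, up to a fixed scalar the operator of $t_0$ preserves an integral structure.
\item[(E2)] For dominant $\mu$ there is an $\cH$-linear map $H^*(y)\to H^*_{cl}(y)$. It is an isomorphism if $H^*(w\cdot y)=0$ for all $w\neq1$. In general
\[m^{cl}(y)=\sum_{w\in W}(-1)^{\ell(w)}m(w\cdot y).\]
This comes from the locally analytic BGG resolution \cite[\S3.3 and Theorem 4.5.4]{Urb}.
\item[(E3)] Given $\kappa$ and $h$, there are arbitrarily small smooth connected affinoid neighbourhoods $\Omega$ of $\kappa$ over which the slope $\leq h$ parts $M^j=H^j(\cD_\Omega)_{\leq h}$ exist. They are finite over $\cO(\Omega)$. For $\kappa'\in\Omega$ there is a Hecke equivariant spectral sequence
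\[\Tor_i^{\cO(\Omega)}(M^j,k(\kappa'))\Longrightarrow H^{j-i}(\cD_{\kappa'})_{\leq h}.\]
See \cite[\S3.1 and Theorem 3.3.1]{Han}.
\end{itemize}

The operators from $\cH^\ur$ and $T$ generate a finite $\cO(\Omega)$-algebra acting on $\bigoplus_jM^j$. Let $\cE_{\Omega,h}$ be the associated affinoid. These affinoids glue to the eigenvariety $\cE$, and the modules $M^d$ glue to a coherent sheaf $\cM$ of $\cH$-modules \cite[\S4]{Han}. We write $\cM_y$ for its fibre at $y$, taken over $\Qpb$. By (E3), $y$ lies on $\cE$ whenever $H^*(y)\neq0$.

Suppose that points $y_n$ of $\cE$ converge pointwise to an eigensystem $y$. Their slopes are eventually constant, so they eventually lie in one $\cE_{\Omega,h}$. Finitely many Hecke operators embed this space as a closed subspace of an affine space over $\Omega$. Hence $y\in\cE_{\Omega,h}$, and $y_n\to y$ there. We say that finite sets $Z_n$ \emph{tend to $y$} if any choice of $y_n\in Z_n$, for infinitely many $n$, converges to $y$.

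\begin{lem}\label{conserve}
Let $y$ have weight $\kappa$, and let $\kappa_n\to\kappa$ be $E$-valued weights. There are finite sets $Y_n$ of eigensystems of weight $\kappa_n$, defined over one finite extension of $E$ and tending to $y$, with the following property. If $Z_n\supset Y_n$ are finite sets of eigensystems of weight $\kappa_n$ tending to $y$, then
\[m(y)=\sum_{y'\in Z_n}m(y')\qquad\text{for large }n.\]
\end{lem}

\begin{proof}
Take $h$ at least the slope of $y$. After enlarging $E$ and shrinking $\Omega$, each connected component of $\cE_{\Omega,h}$ contains at most one geometric point above $\kappa$. Let $C$ be the component containing $y$, or the empty set if $y\notin\cE$. Let $Y_n$ be the fibre of $C$ over $\kappa_n$. Since $C\to\Omega$ is finite, the $Y_n$ tend to $y$ and their residue fields have bounded degree.

Let $M^j_C$ be the summand of $M^j$ supported on $C$. The ring $\cO(\Omega)$ is a regular domain. So for every $\kappa'\in\Omega$, the alternating sum of the dimensions of the $\Tor_i(M^j_C,k(\kappa'))$ is the generic rank of $M^j_C$. By (E3), the sum of $m(y')$ over the fibre of $C$ above $\kappa'$ is thus independent of $\kappa'$. This is the formula for $Z_n=Y_n$. For general $Z_n$ and large $n$, a member of $Z_n$ which lies on $\cE$ lies in $C$, hence in $Y_n$.
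\end{proof}

Let $\mu_n=\mu+n!\,\nu$ with $\nu$ dominant. Then
\[\mu_n-w\cdot\mu_n=(\mu-w\cdot\mu)+n!\,(\nu-w\nu),\]
and $\nu-w\nu$ is a sum of positive roots. If eigensystems $y_n=(\mu_n\chi_n,\theta_n)$ have bounded slope and $w\nu\neq\nu$, the slope of $w\cdot y_n$ therefore tends to $-\infty$. By (E1),
\begin{equation}\label{vanish}
H^*(w\cdot y_n)=0\qquad\text{if $w\nu\neq\nu$ and $n$ is large.}
\end{equation}

The following inequality is the heart of the construction.

\begin{prop}\label{monotone}
Let $G=G^*$ and $x=(\lambda\chi,\theta)$. Then $m(x)\geq m(w\cdot x)\geq0$ for all $w\in W$.
\end{prop}

\begin{proof}
Let $y=(\mu\chi,\theta)$ with $\mu\in W\cdot\lambda$. For a weight $\nu$ put $\mu_n=\mu+n!\,\nu$ and $\kappa_n=(\mu_n\chi)|_{T_0}$. As $T_0$ is profinite, $\kappa_n$ tends to the weight of $y$. Every eigensystem of weight $\kappa_n$ has the form $(\mu_n\chi',\theta')$ with $\chi'$ smooth. Suppose that $\mu_n$ is dominant for large $n$, and that $Z_n$ are finite sets of such eigensystems tending to $y$. By Lemma \ref{cusp}, for large $n$ the classical cohomology of each $y'\in Z_n$ is concentrated in degree $d$. Hence
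\begin{equation}\label{positive}
m^{cl}(y')\geq0\qquad\text{for all }y'\in Z_n\text{ and large }n.
\end{equation}

First take $\nu$ strictly dominant. Lemma \ref{conserve}, (E2) and \eqref{vanish} give
\begin{equation}\label{regular}
m(y)=\sum_{y'\in Y_n}m^{cl}(y')\geq0\qquad\text{for large }n.
\end{equation}

Next let $\alpha$ be a simple root with $a=\langle\mu+\rho,\alpha^\vee\rangle>0$. Choose $\nu$ with $\langle\nu,\alpha^\vee\rangle=0$ and $\langle\nu,\beta^\vee\rangle>0$ for the other simple roots $\beta$. Then $\mu_n$ is dominant for large $n$, and the stabilizer of $\nu$ is $\{1,s_\alpha\}$. On $y$, and on all eigensystems of weight $\kappa_n$, the reflection $s_\alpha$ acts by multiplying $\delta$ by the fixed character $\alpha^{-a}$.

Apply Lemma \ref{conserve} to $y$ with the weights $\kappa_n$, and to $s_\alpha\cdot y$ with the weights $\kappa_n\alpha^{-a}$. Call the resulting sets $Y_n$ and $Y_n^-$. The sets $Z_n=Y_n\cup s_\alpha\cdot Y_n^-$ tend to $y$, and the sets $s_\alpha\cdot Z_n$ tend to $s_\alpha\cdot y$. For large $n$ we obtain
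\[m(y)-m(s_\alpha\cdot y)=\sum_{y'\in Z_n}\big(m(y')-m(s_\alpha\cdot y')\big)=\sum_{y'\in Z_n}m^{cl}(y')\geq0.\]
The second equality follows from (E2) and \eqref{vanish}, and the inequality is \eqref{positive}.

Finally let $w\neq1$, and choose a simple root $\alpha$ with $\ell(s_\alpha w)<\ell(w)$. Then $\mu=s_\alpha w\cdot\lambda$ satisfies $\langle\mu+\rho,\alpha^\vee\rangle>0$. So $m(s_\alpha w\cdot x)\geq m(w\cdot x)$, and we conclude by induction on the length.
\end{proof}

\begin{thm}\label{family}
For every regular refinement $\chi$, the pair $(\phi,\chi)$ has an approximation.
\end{thm}

\begin{proof}
The statement depends only on $G^*$ and allows us to enlarge $S$. So assume that $G=G^*$. Choose the tame level so that the representation $\pi$ of Lemma \ref{jac} has fixed vectors. Lemma \ref{cusp}, applied with $\mu=\lambda$, $\nu=0$ and $\theta_n=\theta$, shows that $m^{cl}(x)>0$. By (E2) some $m(w\cdot x)$ is non-zero. Proposition \ref{monotone} now gives $m(x)>0$.

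By \eqref{regular} for $y=x$, there is for each large $n$ an eigensystem $(\lambda_n\chi_n,\theta_n)\in Y_n$ with non-zero classical cohomology. By Lemma \ref{cusp} it comes from a parameter $\phi_n$ of weight $\lambda_n$, and $\chi_n$ is a refinement of $\phi_n$. The sets $Y_n$ tend to $x$ and are defined over one finite extension, so this is an approximation.
\end{proof}

\section{Existence of non-classical eigenforms}\label{sec:main}

We return to an arbitrary $G$ and $K^p$. We need a form of semi-continuity which keeps track of the Hecke action.

\begin{lem}\label{semicont}
Let $A$ be an affinoid $E$-algebra, and let $M$ be a finite $A$-module with an $A$-linear action of a $\Q_p$-algebra $\mathcal A$. Let $z_n\to z$ be $E$-points of $A$. Let $Q_n$ be $\mathcal A$-module quotients of the fibres $M_{z_n}$, all of dimension $k$. Suppose that their characters converge pointwise to the character of a $k$-dimensional $\mathcal A$-module $P$ over $\Qpb$. Then $[M_z\otimes_E\Qpb]\geq[P]$.
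\end{lem}

\begin{proof}
Write $M=A^a/R$ and $Q_n=E^a/R_n$. Lift the action of each $f\in\mathcal A$ to a matrix $\tilde f$ over $A$. The $E$-points of a Grassmannian form a compact set, so a subsequence of the $R_n$ converges to a subspace $R_\infty$ of codimension $k$. Each $R_n$ contains the values at $z_n$ of the elements of $R$, and is stable under $\tilde f(z_n)$. Both conditions pass to the limit. So $E^a/R_\infty$ is an $\mathcal A$-module quotient of $M_z$. Its character is the limit of those of the $Q_n$. In characteristic zero the character determines the semisimplification.
\end{proof}

For a regular refinement $\chi$ put $M_\pi=(\pi_f^p)^{K^p}\otimes J(\pi_p)^\chi$ and $\cM_x^{cl}=H^d_{cl}(x)$. By Lemmas \ref{cusp} and \ref{jac},
\begin{equation}\label{classical}
\cM_x^{cl}=\bigoplus_{\pi\in\Pi}m(\pi)M_\pi,\qquad\sum_{\pi\in\Pi}[M_\pi]=|\Pi_\infty|\cdot[(\Pi_f^p)^{K^p}].
\end{equation}
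Both $T$ and $\cH^\ur$ act on $\cM_x^{cl}$ by scalars, so specialization induces a map $\cM_x\to\cM_x^{cl}$.

\begin{thm}\label{mainthm}
Let $G$ be of type {\rm(A)}, {\rm(B)} or {\rm(C)} and split above $p$. Let $\phi$ be a parameter of weight $\lambda$ with $r$ summands which has a regular refinement.
\begin{enumerate}
\item There is a regular refinement with $s(x)=1$.
\item For every such refinement and every tame level, $[\cM_x]\geq\sum_{\pi\in\Pi}[M_\pi]$. Consequently
\[[\ker(\cM_x\to\cM_x^{cl})]\ \geq\sum_{\pi\in\Pi,\ m(\pi)=0}[M_\pi].\]
\item If $G=\Sp_{2g}$, then for every regular refinement and every tame level
\[[\cM_x]\ \geq\ 2^{1-s(x)}\sum_{\pi\in\Pi}[M_\pi]\ =\ 2^{\,r-s(x)}[\cM_x^{cl}].\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{goodref}. For the rest we may assume that $(\Pi_f^p)^{K^p}\neq0$. Choose an approximation $(\phi_n,\chi_n)$ by Theorem \ref{family}, and pass to a subsequence as in Section \ref{sec:lim}. By Proposition \ref{atp}, $\chi_n$ is regular and $\phi_n$ has $r'\leq s(x)$ summands. By Proposition \ref{tame}, $\Pi(\phi_n)_u^{K_u}$ is a line for every $u\notin S$. So $\theta_n$ extends to $\cH^\ur$, and by the same proposition $z_n=(\lambda_n\chi_n,\theta_n)$ converges to $x$.

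We now work on the eigenvariety of $G$ of tame level $K^p$. For large $n$ we have $H^*(z_n)\cong H^*_{cl}(z_n)$, by \eqref{vanish} and (E2). By Lemma \ref{cusp}(2) this cohomology is concentrated in degree $d$, where it equals
\[\bigoplus_{\pi\in\Pi(\phi_n)}m(\pi)\,(\pi_f^p)^{K^p}\otimes J(\pi_p)^{\chi_n}.\]
In the situation of (2) we have $r'=1$, so every $m(\pi)$ is $1$. In the situation of (3) we use Lemma \ref{count}. Together with Lemma \ref{jac}, both cases give
\begin{equation}\label{nearby}
[H^d_{cl}(z_n)]=2^{1-r'}|\Pi_\infty|\cdot[(\Pi(\phi_n)_f^p)^{K^p}].
\end{equation}
This is non-zero. So the $z_n$ and their limit $x$ lie on one affinoid $\cE_{\Omega,h}$, and we may assume that they are all $E$-rational.

Localize the spectral sequence of (E3) at $z_n$. By Nakayama's lemma, the largest $j$ for which $M^j$ is supported at $z_n$ is $d$. Hence $H^d(z_n)$ is the localization at $z_n$ of the fibre of $M^d$ over the weight of $z_n$. As $T$ and $\cH^\ur$ act on it by scalars, $\cM_{z_n}\cong H^d_{cl}(z_n)$.

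By \eqref{nearby} and Proposition \ref{tame}, Lemma \ref{semicont} applies to these fibres. With \eqref{classical} it gives
\[[\cM_x]\geq2^{1-r'}|\Pi_\infty|\cdot[(\Pi_f^p)^{K^p}]=2^{1-r'}\sum_{\pi\in\Pi}[M_\pi].\]
This proves the first inequality in (2) and the inequality in (3). The bound for the kernel follows by subtracting $[\cM_x^{cl}]$. The equality in (3) is Lemma \ref{count} for $\phi$.
\end{proof}

We now turn to the setting of \cite{Lud}. Let $\widetilde H^i(K^p)$ be completed cohomology with coefficients in $E$. Let $\widetilde\cM_x$ be the $x$-eigenspace in Emerton's Jacquet module of $\widetilde H^d(K^p)_{la}$, with the action of $T$ normalized as for $J$. It is dual to the fibre at $x$ of the coherent sheaf constructed in \cite[\S2.3]{Eme}.

\begin{cor}\label{completed}
Assume that some $f\in\cH^\ur$ with $\theta(f)\neq0$ annihilates $\widetilde H^i(K^p)$ for all $i<d$. This holds if $G(F\otimes\R)$ is compact or if $G=\SL_2/\Q$. Then $\cM_x^{cl}\subset\widetilde\cM_x$, and the lower bounds for $[\cM_x]$ in Theorem \ref{mainthm} hold for $[\widetilde\cM_x]$.

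In particular, let $\Pi$ be an endoscopic cohomological cuspidal $L$-packet of $\SL_2/\Q$. Let $p$ be any prime split in its imaginary quadratic field, and let $x$ be the point of critical slope. Then at every tame level
\[[\widetilde\cM_x/\cM_x^{cl}]\geq[(\Pi_f^p)^{K^p}].\]
\end{cor}

\begin{proof}
The assumption is empty if $d=0$. For $\SL_2/\Q$ the space $\widetilde H^0$ is the trivial representation, whose eigenvalues differ from the tempered system $\theta$.

By \cite[Corollary 2.2.18]{Eme} there is a Hecke equivariant spectral sequence
\[\mathrm{Ext}^i_{\mathfrak g}(\cV_\mu,\widetilde H^j(K^p)_{la})\Longrightarrow H^{i+j}(K^p,\mu).\]
So a power of $f$ kills the kernel of $H^d(K^p,\mu)\otimes\cV_\mu\to\widetilde H^d(K^p)_{la}$. Emerton's Jacquet functor is left exact. Hence $H^d_{cl}(z)$ embeds in $\widetilde\cM_z$ for $z=x$, and for the points $z=z_n$ of the preceding proof when $n$ is large. Apply Lemma \ref{semicont} to Emerton's sheaf near $x$, with $\mathcal A=\cH^{\mathrm{op}}$ and $Q_n$ the dual of $H^d_{cl}(z_n)$. By \eqref{nearby} this gives the same bounds.

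In the last situation, $V$ is the sum of a quadratic character and an irreducible induced representation $U$ of dimension two. At $p$, the representation $U$ is a sum of two mutually inverse characters of weights $\pm h_1\neq0$. So there are two refinements, and both are regular. At the one of critical slope, $\chi_1$ belongs to the character of positive weight. Then $L_\tau(U)=\Fil^0D_\tau(U)$, so $U$ is not aligned and $s(x)=1$. Since $r=2$ and $[\cM_x^{cl}]=[(\Pi_f^p)^{K^p}]$, the claim follows.
\end{proof}

\begin{rem}\label{final}
\begin{enumerate}
\item For a given $\phi$ the theorem applies to a set of primes of positive density. Consider the Galois representation of $\phi$ at an auxiliary prime. Its Hodge--Tate weights are distinct. By Sen's theorem, the identity component of the Zariski closure of its image contains elements with distinct eigenvalues. Choose a finite Galois extension of $\Q$ containing $F'$ over which this closure is connected. By Chebotarev's theorem, among the primes $p$ which split completely in it, those with regular Satake parameters at all $v\mid p$ have density one.

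\item Here is an example of level one. Let $f$ and $f'$ be cuspidal eigenforms for $\SL_2(\Z)$ of different weights. Then $\phi=1\boxplus(f\boxtimes f')$ is a parameter of $\Sp_4/\Q$ \cite{Ram}. Suppose that the four Satake eigenvalues of $f\boxtimes f'$ at $p$ are distinct. At tame level one, $\cM_x^{cl}$ has dimension $2$ for every refinement. For a suitable refinement, $\cM_x$ has dimension at least $4$.

\item For $\SL_2/\Q$ the bound of Theorem \ref{mainthm}(2) is attained, by \cite[Theorem B]{JL}. The same group shows that regularity cannot be omitted. Let $p$ be inert in the quadratic field, with $\Pi_p$ unramified. Then the only refinement is quadratic and has non-critical slope. So $\cM_x=\cM_x^{cl}$, and its class is half of $\sum_\pi[M_\pi]$.
\end{enumerate}
\end{rem}

Our method sees only the rank of $\cM$ at nearby points. The results of \cite{JL,HHS} show that singularities of the eigenvariety can make the fibre larger, and we do not determine its exact size. For non-generic $A$-packets the positivity \eqref{positive} and the purity used in Proposition \ref{tame} are not available, so Ludwig's question for these packets needs a further idea.

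\end{document}
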